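\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fG}{\mathsf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}

\title{An elementary proof of the local Myers-Steenrod Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Pediconi's local Myers-Steenrod Theorem for $\cC^{k,\alpha}$-Riemannian metrics with $k+\alpha>0$. The argument applies to every locally compact, effective local group of $\cC^1$-transformations. It does not use the solution of Hilbert's fifth problem, either global or local.
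\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give an elementary proof of the following theorem of Pediconi \cite[Thm A]{Pe}, which answers a question of Myers and Steenrod \cite{MS}.

\begin{thmint}\label{A}
Let $G$ be a local topological group of isometries of a pointed $\cC^{k,\alpha}$-Riemannian manifold, where $k+\alpha>0$. If $G$ is locally compact and effective, then it is a local Lie group of isometries.
\end{thmint}

As in \cite{Pe}, the metric enters only through the classical fact that its isometries are of class $\cC^{k+1}$. What we prove is therefore the more general statement \cite[Thm 5.1]{Pe}.

\begin{thmint}\label{B}
Let $1\leq r\leq\infty$. A locally compact, effective local topological group of $\cC^r$-transformations of a pointed smooth manifold is a local Lie group of $\cC^r$-transformations.
\end{thmint}

To see what is gained, let us recall the three results on which the proof in \cite{Pe} rests.
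\begin{itemize}
\item[(M)] \emph{If a locally compact group acts by $\cC^r$-maps, their derivatives depend continuously on the group element} (Montgomery \cite{Mo}).
\item[(BM)] \emph{A continuous action of a Lie group by $\cC^r$-maps is jointly of class $\cC^r$} (Bochner and Montgomery \cite{BM1}).
\item[(G)] \emph{A locally compact local group without small subgroups is locally isomorphic to a Lie group} (Goldbring \cite{Go}).
\end{itemize}
There, small subgroups are excluded by an average with respect to Haar measure, and the construction of the Lie structure is left entirely to (G). This is the local solution of Hilbert's fifth problem, and it has a long proof by nonstandard analysis. The later work \cite{LN} on continuous metrics depends on it as well.

We keep (M) and (BM), whose short proofs we include, and replace the rest by one compactness property. View the elements near the unit $e$ as points of the Banach space of continuous maps from a coordinate ball to $\R^m$. Then:
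\begin{itemize}
\item[(C)] \emph{If $b_j,c_j\to e$, $\e_j\to0^+$ and the quotients $(b_j-c_j)/\e_j$ are bounded, then a subsequence of them converges to the generator of a one-parameter subgroup.}
\end{itemize}
This follows from a telescoping sum. It shows in a few lines that the generators form a vector space, that this space has finite dimension, and that products of one-parameter subgroups fill a neighborhood of $e$. An explicit formula then shows that the resulting chart is analytic. The proof of Theorem \ref{B} uses only textbook analysis: the theorems of Baire, Arzel\`a-Ascoli, Riesz and Hahn-Banach, the Inverse Function Theorem, and analytic dependence on parameters for ordinary differential equations.

The ideas come from work that precedes the solution of Hilbert's fifth problem. Passing to limits of rescaled displacements is the method of von Neumann \cite{vN} and H.~Cartan \cite{Ca}. The closest predecessors are Bochner and Montgomery \cite{BM2}, who treated global groups of $\cC^2$-transformations, and Kuranishi \cite{Ku}, who lowered their assumption to $\cC^1$. Meersseman, Nicolau and Rib\'on \cite[Sec 3]{MNR} remarked that the arguments of \cite{BM2} remain valid for local groups. That does not cover H\"older metrics, whose isometries need not be $\cC^2$. Limits of powers and the use of Riesz's theorem are standard in this subject (see \cite{Tao}), and Lemma \ref{chart} adapts the usual proof of the closed subgroup theorem. The analyticity of $\cC^1$ local groups, which we reprove in Lemma \ref{analytic}, is due to Birkhoff \cite{Bi}. Our contribution is to reduce the construction to (C), and so to obtain a short and complete proof in the local $\cC^1$ setting.

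Section \ref{riem} recalls the regularity of isometries. Section \ref{groups} contains the definitions and the proofs of (M) and (BM). We establish (C) in Section \ref{quot} and deduce the two theorems in Section \ref{proofs}.

\section{Isometries in low regularity}\label{riem}

A \emph{$\cC^{k,\alpha}$-Riemannian manifold}, where $k\in\mathbb{Z}_{\geq0}\cup\{\infty\}$ and $0\leq\alpha\leq1$, is a smooth manifold with a Riemannian metric whose coefficients are locally of class $\cC^{k,\alpha}$. A \emph{local isometry} is a local homeomorphism which locally preserves the Riemannian distance. We quote the following result on individual maps. See \cite[Sec 2.3]{MT} for this formulation and for the contribution of each author.

\begin{theorem}[\cite{CH,Re,Sa,Sh,Ta}]\label{reg}
Let two domains of $\R^m$ carry Riemannian metrics of class $\cC^{k,\alpha}$, with $k+\alpha>0$. Then every distance preserving bijection between them is a diffeomorphism of class $\cC^{k+1,\alpha}$.
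\end{theorem}

Applying it to small metric balls, we see that local isometries are of class $\cC^{k+1}$.

\section{Local groups of transformations}\label{groups}

\subsection{Definitions}

A \emph{local topological group} is a Hausdorff space $\fG$ with a unit $e$, a continuous inversion, and a continuous product defined on an open subset of $\fG\times\fG$ containing $\fG\times\{e\}$ and $\{e\}\times\fG$. One requires that $ae=ea=a$, that $aa^{-1}=a^{-1}a=e$, and that $(ab)c=a(bc)$ whenever both sides are defined. Every symmetric open neighborhood of $e$ is again a local topological group, called a \emph{restriction} of $\fG$. If $\fG$ is a smooth manifold and the operations are smooth, it is a \emph{local Lie group}.

A \emph{local topological group of $\cC^r$-transformations} $G=(\fG,\Omega,\cW,\Theta)$ of a pointed smooth manifold $(M,p)$ consists of:
\begin{itemize}
\item[i)] a local topological group $\fG$ and an open neighborhood $\Omega\subset M$ of $p$;
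\item[ii)] an open set $\cW\subset\fG\times\Omega$ containing $\fG\times\{p\}$ and $\{e\}\times\Omega$;
\item[iii)] a continuous map $\Theta:\cW\to\Omega$, written $\Theta(a,x)=ax$, such that $ex=x$, such that $a(bx)=(ab)x$ whenever both sides are defined, and such that each $\Theta(a):=\Theta(a,\cdot)$ is of class $\cC^r$.
\end{itemize}
In \cite{Pe} only a neighborhood of the unit is required to act; we restrict $\fG$ to such a neighborhood from the start. We call $G$ \emph{locally compact} if $\fG$ is, and \emph{effective} if $e$ is the only element acting as the identity near $p$. For a group \emph{of isometries}, each $\Theta(a)$ is required to be a local isometry.

We say that $G$ is a \emph{local Lie group of $\cC^r$-transformations} if some restriction $U$ of $\fG$ is a local Lie group and $\Theta$ is of class $\cC^r$ on $\cW\cap(U\times\Omega)$. By Lie's third theorem \cite[Ch III]{Bou}, such a $U$ is locally isomorphic to a Lie group, which is how the conclusion is phrased in \cite{Pe}.

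The following consequence of continuity will be used freely. Given $N$ and a compact set $K\subset\Omega$, products of at most $N$ elements close enough to $e$ are defined, obey the usual group rules, and act near $K$ as the composition of their factors. Products of unbounded length occur only in Section \ref{quot}, where they are justified separately. In coordinates, $Da$ denotes the Jacobian matrix of $\Theta(a)$.

\subsection{Two classical lemmas}

These are the local forms of (M) and (BM).

\begin{lemma}[\cite{Mo}]\label{M}
Let $G$ be a locally compact local group of $\cC^r$-transformations, $1\leq r<\infty$, and let $B\subset\Omega$ be a closed ball in a coordinate chart. Then $f(a):=\Theta(a)|_B$ defines a continuous map from a neighborhood of $e$ to $\cC^r(B,\R^m)$.
\end{lemma}

\begin{proof}
Take a slightly larger closed ball $B'\subset\Omega$ in the chart. Let $U$ be a small symmetric open neighborhood of $e$, such that the elements of $U^2$ map $B'$ into the chart and $B$ into the interior of $B'$. Let $(\eta_j)$ be a sequence of mollifiers with small supports. The maps
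$$U\to\cC^r(B,\R^m),\qquad a\mapsto(\eta_j*\Theta(a))|_B,$$
are continuous because $\Theta$ is, and they converge to $f$ at every $a\in U$. A pointwise limit of a sequence of continuous maps from a Baire space to a metric space has a dense set of continuity points \cite[Thm 48.5]{Mu}. Since $U$ is locally compact and Hausdorff, $f$ is thus continuous at some $c\in U$.

Now let $b\in U$. For $a$ near $b$ we have $f(a)=\Theta(bc^{-1})\circ f(cb^{-1}a)$, and $cb^{-1}a\to c$ as $a\to b$. Left composition with a fixed $\cC^r$-map is continuous in the $\cC^r$-topology, so $f$ is continuous at $b$.
\end{proof}

\begin{lemma}[\cite{BM1}]\label{BM}
Let $G$ be a local group of $\cC^r$-transformations, $1\leq r\leq\infty$. If $\fG$ is a local Lie group, then $\Theta$ is of class $\cC^r$ on $\cW$.
\end{lemma}

\begin{proof}
We may assume $r<\infty$. Fix $x_0\in\Omega$ and coordinates near $e$ and $x_0$. Let $\chi\geq0$ be a smooth function supported near $e$, with Lebesgue integral $1$, and set $F(x):=\int\chi(a)\,ax\,da$. By Lemma \ref{M}, $F$ is of class $\cC^r$ near $x_0$, and its differential at $x_0$ is close to $I$ if the support of $\chi$ is small. So $F$ has a local inverse of class $\cC^r$. For $(b,x)$ near $(e,x_0)$, the substitution $c=ab$ gives
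$$F(bx)=\int\chi(cb^{-1})\,\big|\det\partial_c(cb^{-1})\big|\;cx\,dc .$$
The right-hand side is of class $\cC^r$ in $(b,x)$, again by Lemma \ref{M}. Hence $\Theta$ is of class $\cC^r$ near $(e,x_0)$. Near any other point $(a,x_0)\in\cW$, write $bx=a\big((a^{-1}b)x\big)$.
\end{proof}

\section{Difference quotients}\label{quot}

From now on $G$ is as in Theorem \ref{B}. Choose coordinates centered at $p$ in which $\Omega$ contains the closed balls $B$ and $B'$ of radii $1$ and $2$. Let $E:=\cC^0(B,\R^m)$, with the supremum norm. Continuous matrix-valued functions on $B$ act on $E$ pointwise, and we give them the supremum of the operator norm.

Fix a compact symmetric neighborhood $V$ of $e$, so small that products of six of its elements obey the group rules and act on $B'$ by composition, with values in the chart. By Lemma \ref{M}, we may also assume that $Da(x)$ is continuous on $V\times B'$ and that
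$$aB\subset B',\qquad |Da(x)-I|\leq\tfrac12\qquad\text{for }a\in V,\ x\in B'.$$

If $a,b\in V^2$ agree on $B$, then $a^{-1}b$ fixes $B$ pointwise, so $a=b$ by effectiveness. Thus $a\mapsto\Theta(a)|_B$ is a continuous injection of the compact set $V^2$ into $E$, hence a homeomorphism onto its image. \emph{We identify $V^2$ with this image}, so that differences of group elements make sense. Since $V$ is a neighborhood of $e$, there is $\rho>0$ such that
\begin{equation}\label{rho}
a\in V^2,\quad\|a-e\|\leq\rho\quad\Longrightarrow\quad a\in V.
\end{equation}
For $a,c\in V$, the fundamental theorem of calculus gives
\begin{equation}\label{mv}
ca-c=J(c,a)\,(a-e),\qquad J(c,a)(x):=\int_0^1Dc\big(x+\theta(ax-x)\big)\,d\theta .
\end{equation}
The map $J$ is continuous on $V\times V$, and it satisfies $J(c,e)=Dc$ and $\|J(c,a)-I\|\leq\frac12$.

A \emph{one-parameter subgroup} is a continuous map $\gamma:(-\delta,\delta)\to V$ such that $\gamma(s+t)=\gamma(s)\gamma(t)$ whenever $|s|,|t|,|s+t|<\delta$. By Lemma \ref{BM}, applied to the local Lie group $(-\delta,\delta)$, the map $(t,x)\mapsto\gamma(t)x$ is of class $\cC^1$. Hence $\gamma$ is a $\cC^1$-curve in $E$. We call $X:=\gamma'(0)$ its \emph{generator}, and we denote by $\fg\subset E$ the set of all generators. Differentiating $\gamma(t+h)x=\gamma(t)(\gamma(h)x)$ at $h=0$, we get
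\begin{equation}\label{flow}
\gamma'(t)=D\gamma(t)\,X .
\end{equation}

We can now prove (C).

\begin{proposition}\label{key}
Let $b_j,c_j\in V$ tend to $e$, and let $\e_j>0$ tend to $0$. If the sequence $(b_j-c_j)/\e_j$ is bounded in $E$, then it has a subsequence converging in $E$ to an element of $\fg$.
\end{proposition}

\begin{proof}
Put $a_j:=c_j^{-1}b_j$. Then $a_j\to e$, so we may assume $a_j\in V$. With $Y_j:=(a_j-e)/\e_j$, formula \eqref{mv} reads
$$(b_j-c_j)/\e_j=J(c_j,a_j)\,Y_j,\qquad\text{where }J(c_j,a_j)\to I.$$
Hence $\|Y_j\|\leq C$ for some $C>0$, and it suffices to prove the claim for the sequence $Y_j$.

Set $\delta:=\rho/(2C)$ and $N_j:=\lfloor\delta/\e_j\rfloor$. Define $a_j^0:=e$ and $a_j^{i+1}:=a_j^ia_j$, as long as $a_j^i\in V$. By \eqref{mv},
\begin{equation}\label{step}
a_j^{i+1}-a_j^i=\e_j\,J(a_j^i,a_j)\,Y_j ,
\end{equation}
which has norm at most $2C\e_j$. By induction and \eqref{rho}, for all $i\leq N_j$ we have $\|a_j^i-e\|\leq2Ci\e_j\leq\rho$ and $a_j^i\in V$. Associativity in $V$ then gives $a_j^{i}a_j^{l}=a_j^{i+l}$ for $i+l\leq N_j$, by induction on $l$.

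The step functions $\gamma_j(t):=a_j^{\lfloor t/\e_j\rfloor}$, $0\leq t\leq\delta$, take values in the compact set $V$ and satisfy
$$\|\gamma_j(t)-\gamma_j(s)\|\leq2C\big(|t-s|+\e_j\big).$$
By the Arzel\`a-Ascoli argument, after passing to a subsequence they converge uniformly to a continuous map $\gamma:[0,\delta]\to V$. For $s,t\geq0$ with $s+t\leq\delta$, the element $\gamma_j(s+t)$ is either $\gamma_j(s)\gamma_j(t)$ or $\gamma_j(s)\gamma_j(t)a_j$. Therefore $\gamma(s+t)=\gamma(s)\gamma(t)$, and setting $\gamma(-t):=\gamma(t)^{-1}$ we obtain a one-parameter subgroup. Let $X\in\fg$ be its generator.

Summing \eqref{step} over $0\leq i<N_j$ and integrating \eqref{flow} over $[0,\delta)$, we find
\begin{align*}
\gamma_j(\delta)-e&=A_jY_j, & A_j&:=\int_0^{N_j\e_j}J(\gamma_j(t),a_j)\,dt,\\
\gamma(\delta)-e&=AX, & A&:=\int_0^{\delta}D\gamma(t)\,dt .
\end{align*}
Since $J$ is uniformly continuous, $A_j\to A$ uniformly on $B$. Moreover $A$ is invertible, because $\|A-\delta I\|\leq\delta/2$. Hence
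$$Y_j=A_j^{-1}(\gamma_j(\delta)-e)\ \longrightarrow\ A^{-1}(\gamma(\delta)-e)=X.\qedhere$$
\end{proof}

\begin{corollary}\label{finite}
The set $\fg$ is a finite-dimensional linear subspace of $E$.
\end{corollary}

\begin{proof}
The constant subgroup gives $0\in\fg$, and reparametrization shows that $\fg$ is closed under multiplication by scalars. If $\gamma,\eta$ have generators $X,Y$, then $(\gamma(t)-\eta(t))/t\to X-Y$ as $t\to0^+$. So $X-Y\in\fg$ by Proposition \ref{key}, and $\fg$ is a linear subspace.

Let $(X_j)$ be a bounded sequence in $\fg$. By the definition of a generator, there are $0<\e_j<1/j$ and $b_j\in V$ with $\|(b_j-e)/\e_j-X_j\|<1/j$. Then $b_j\to e$, and Proposition \ref{key} shows that a subsequence of $(X_j)$ converges in $\fg$. The closed unit ball of $\fg$ is thus compact, and $\dim\fg<\infty$ by Riesz's theorem.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}\label{proofs}

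Choose one-parameter subgroups $\gamma_1,\dots,\gamma_n$ whose generators $X_1,\dots,X_n$ form a basis of $\fg$. For $s\in\R^n$ near $0$, set
$$\psi(s):=\gamma_1(s_1)\cdots\gamma_n(s_n),$$
with $\psi(0)=e$ if $n=0$.

\begin{lemma}\label{chart}
The map $\psi$ is a homeomorphism from a neighborhood of $0\in\R^n$ onto a neighborhood of $e\in\fG$. In the chart $\psi^{-1}$, the product is of class $\cC^1$ near the origin.
\end{lemma}

\begin{proof}
Each map $(t,x)\mapsto\gamma_i(t)x$ is of class $\cC^1$. By the chain rule, $\psi(s)x$ and $\psi(s)\psi(s')x$ are of class $\cC^1$ in $(s,s',x)$, for $s,s'$ near $0$ and $x$ near $B$. As $B$ is compact, $\psi$ and $(s,s')\mapsto\psi(s)\psi(s')$ are $\cC^1$-maps into $E$. Moreover $d\psi_0(v)=\sum v_iX_i$, so $d\psi_0$ is an isomorphism onto $\fg$.

By the Hahn-Banach Theorem there is a continuous linear map $P:E\to\R^n$ with $P\circ d\psi_0=I$. Then $P\circ\psi$ is a $\cC^1$-diffeomorphism on a neighborhood of a small closed ball $Q$ centered at $0$, with $\psi(Q)\subset V$. In particular, $\psi:Q\to\psi(Q)$ is a homeomorphism.

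Suppose that $\psi(Q)$ is not a neighborhood of $e$. Since $V\subset E$ is metrizable, there is a sequence $b_j\in V\setminus\psi(Q)$ tending to $e$. Let $\psi(s^j)$, with $s^j\in Q$, be a point of $\psi(Q)$ nearest to $b_j$, and let $\e_j:=\|b_j-\psi(s^j)\|$. Then $0<\e_j\leq\|b_j-e\|\to0$, so $\psi(s^j)\to e$ and $s^j\to0$. By Proposition \ref{key}, along a subsequence
$$\big(b_j-\psi(s^j)\big)/\e_j\to d\psi_0(v)\qquad\text{for some }v\in\R^n.$$
For large $j$ we have $s^j+\e_jv\in Q$. Since $\psi$ is of class $\cC^1$,
$$\psi(s^j+\e_jv)=\psi(s^j)+\e_j\,d\psi_0(v)+o(\e_j)=b_j+o(\e_j).$$
This point is eventually nearer to $b_j$ than $\psi(s^j)$ is, a contradiction.

Thus $\psi^{-1}$ is a chart around $e$. In this chart the product is
$$\mu(s,s')=(P\circ\psi)^{-1}\big(P(\psi(s)\psi(s'))\big),$$
which is of class $\cC^1$.
\end{proof}

\begin{lemma}\label{analytic}
In the chart $\psi^{-1}$, the product and the inversion are real analytic near the origin.
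\end{lemma}

\begin{proof}
We now use $\psi$ to identify $\fG$ near $e$ with $\R^n$ near $0$, so that sums and scalar multiples are taken in $\R^n$. Then $\gamma_i(t)=tu_i$, where $u_1,\dots,u_n$ is the standard basis. All elements below are close to $0$.

Let $\Ad(a)$ be the differential of $b\mapsto aba^{-1}$ at $b=0$, and let $\omega(a)$ be the differential of $b\mapsto ba^{-1}$ at $b=a$. Both matrices are continuous in $a$, because $\mu$ is of class $\cC^1$ and the inversion is continuous. Also $\Ad(0)=\omega(0)=I$ and $\Ad(ab)=\Ad(a)\Ad(b)$. So $t\mapsto\Ad(\gamma_i(t))$ is a continuous local one-parameter group of matrices, and hence equals $\exp(tL_i)$ for some matrix $L_i$.

From the definition of $\psi$,
$$\psi(s+hu_i)\,\psi(s)^{-1}=c\,\gamma_i(h)\,c^{-1},\qquad\text{where }c:=\gamma_1(s_1)\cdots\gamma_{i-1}(s_{i-1}).$$
Differentiating at $h=0$ gives
$$\omega(s)\,u_i=\exp(s_1L_1)\cdots\exp(s_{i-1}L_{i-1})\,u_i .$$
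Hence $\omega$ is real analytic.

Next, differentiate the identity $(bc)(ac)^{-1}=ba^{-1}$ with respect to $b$ at $b=a$. We get $\omega(\mu(a,c))\,\partial_1\mu(a,c)=\omega(a)$. Therefore the curve $y(t):=\mu(ta,c)$, $0\leq t\leq1$, solves
$$y'(t)=\omega(y(t))^{-1}\,\omega(ta)\,a,\qquad y(0)=c .$$
The right-hand side of this equation is analytic in $(t,y,a)$. Solutions of such equations depend analytically on parameters and initial values, so $\mu(a,c)=y(1)$ is analytic in $(a,c)$. Finally, the inversion is analytic because $\psi(s)^{-1}=\gamma_n(-s_n)\cdots\gamma_1(-s_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemmas \ref{chart} and \ref{analytic}, a sufficiently small restriction $U$ of $\fG$ is a real analytic local Lie group. By Lemma \ref{BM}, the action $\Theta$ is of class $\cC^r$ on $\cW\cap(U\times\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{reg}, every $\Theta(a)$ is of class $\cC^{k+1}$. Theorem \ref{B} with $r=k+1$ shows that $G$ is a local Lie group of isometries, with action of class $\cC^{k+1}$.
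\end{proof}

\begin{remark}
Formula \eqref{mv} also shortens the route through (G). If $a$ belongs to a subgroup contained in $V$, summing \eqref{mv} over $c=e,a,\dots,a^{N-1}$ gives $\|a^N-e\|\geq\frac N2\|a-e\|$ for every $N$. As $V$ is bounded in $E$, this forces $a=e$. So the absence of small subgroups can be checked without Haar measure.
\end{remark}

\end{document}
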